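\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathrm{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fT}{\mathfrak{T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\supp}{supp}
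\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Indecomposable finiteness of coordinate rings]{A local criterion for the indecomposable finiteness of homogeneous coordinate rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $G$ act on a projective scheme $X$ over a field of characteristic $p$, let $\cF$ be a coherent $G$-sheaf, and let $\cL$ be an ample $G$-line bundle. We determine when the modules $\HH^0(X,\cF\otimes\cL^n)$ have only finitely many indecomposable summands up to isomorphism, with multiplicities given by polynomials. This happens exactly when the completed stalks, viewed as modules for the $p$-stabilizers, fall into finitely many isomorphism classes. Otherwise there are indecomposable summands whose dimension grows at least linearly in $n$. This answers a question of Bleher and Chinburg over fields. We deduce finiteness for abelian varieties and, for suitable powers of $\cL$, for K3 surfaces, and we find the optimal power in the theorem of Bleher and Chinburg on acyclic surfaces. Finiteness fails for certain smooth surfaces, for rational threefolds, and for projective space over $\ZZ$.
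\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Let $X$ be a projective scheme over an algebraically closed field $k$ of characteristic $p>0$, with an action of a finite group $G$ over $k$. Fix a non-zero coherent $G$-sheaf $\cF$ and an ample $G$-equivariant line bundle $\cL$. We write
$$\cF_n=\cF\otimes\cL^n,\qquad S(X,\cF,\cL)=\bigoplus_{n\ge0}\HH^0(X,\cF_n),\qquad S(X,\cL)=S(X,\cO_X,\cL).$$
Riemann--Roch theorems compute the composition factors of the $kG$-modules $\HH^0(X,\cF_n)$ for large $n$, but in general not their indecomposable summands. The purpose of this paper is to decide when these summands are finite in number. Earlier work is compared with ours at the end of the introduction.

The following terms come from Bleher and Chinburg \cite{BC}.

\begin{dfn}
A graded $kG$-module $M=\bigoplus M_n$ is \emph{indecomposably finite} if the $M_n$ have only finitely many indecomposable summands up to isomorphism. A \emph{polynomial description} of $M$ consists of an integer $m>0$, finitely many indecomposable modules $T$, and polynomials $P_{a,T}\in\mathbb{Q}[t]$ such that
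$$M_{tm+a}\cong\bigoplus_T T^{P_{a,T}(t)}\qquad\text{for $0\le a<m$ and $t\gg0$.}$$
Its \emph{degree} is the largest degree of the $P_{a,T}$.
\end{dfn}

In \cite[Question 1.4]{BC} it is asked when $S(X,\cF,\cL)$ has a polynomial description. The main theorem \cite[Thm.~1.11]{BC} gives one for generically free actions on smooth varieties in three cases. These are curves; acyclic surfaces, with $\cF=\cO_X$ and $\cL$ replaced by a sufficiently divisible power; and $\PP^3$, with $\cF=\cO_X$. Here \emph{acyclic} means that $\HH^i(X,\cO_X)=0$ for $i>0$.

Our answer is in terms of the following data. Fix a Sylow $p$-subgroup $P$ of $G$, and let $q=\#P$.

\begin{dfn}
For a closed point $x\in X$, let $P_x$ be its stabilizer in $P$. The \emph{local module} $N_{x,a}$ is the completed stalk of $\cF_a$ at $x$, regarded only as a $kP_x$-module.
\end{dfn}

The isomorphism class of $N_{x,a}$ depends only on $a$ modulo $q$; see \S\ref{s:prelim}. Let $\delta(n)$ be the largest dimension of an indecomposable $kG$-summand of $\HH^0(X,\cF_n)$.

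\begin{thm}
\label{thm:main}
The following conditions are equivalent.
\begin{enumerate}
\item[i.] $S(X,\cF,\cL)$ has a polynomial description of degree $\dim(\supp\cF)$.
\item[ii.] $S(X,\cF,\cL)$ is indecomposably finite.
\item[iii.] $\delta(n)=o(n)$.
\item[iv.] For each $H\le P$, the $kH$-modules $N_{x,a}$ with $P_x=H$ fall into finitely many isomorphism classes.
\item[v.] Every $N_{x,a}$ is a direct sum of finite-dimensional modules of finitely many isomorphism types.
\item[vi.] For all but finitely many $x$, every $N_{x,a}$ is a direct sum of finite-dimensional modules.
\end{enumerate}
If they fail, there is a $c>0$ with $\delta(n)\ge cn$ for all large $n$ in some residue class modulo $\#G$.
\end{thm}

No assumption is made on the dimension, the singularities, the cohomology or the ramification of $X$. Conditions (i) and (ii) are unaffected by algebraic extensions of the base field \cite[Cor.~4.2]{BC}, so the theorem answers the question over every field of characteristic $p$.

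Conditions (iv) and (vi) can be checked in practice. Let $B_p\subset X$ be the closed set where $P_x\neq1$.

\begin{thm}
\label{thm:positive}
Let $r\ge1$. Then $S(X,\cF,\cL^r)$ has a polynomial description in each of the following cases.
\begin{enumerate}
\item[i.] The group $P_x$ is cyclic for all but finitely many $x\in\supp\cF$.
\item[ii.] $X$ is an abelian variety and $\cF$ is invertible.
\item[iii.] $\cF=\cO_X$, $q$ divides $r$, $\dim B_p\le1$, and $X$ is either a K3 surface or an acyclic scheme with $\HH^0(X,\cO_X)=k$.
\end{enumerate}
\end{thm}

In \cite[Cor.~1.10]{BC} the groups in (i) are required to be trivial. In (ii) the dimension is arbitrary and $G$ need not fix the origin. The bound on $\dim B_p$ in (iii) is automatic for a generically free action on a surface. Thus (iii) contains the surface theorem of \cite{BC} and allows singularities. It also replaces the exponent $m_1m_2^2\,\#G$ obtained there, where $m_1$ depends on $\cL$ and $m_2=\#G/q$, by $q$.

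One might hope that every smooth variety, or at least every acyclic one, behaves in this way. This is false, and Theorem \ref{thm:positive} is sharp in the following sense.

\begin{thm}
\label{thm:negative}
In parts {\rm(i)} and {\rm(ii)}, let $G$ be an elementary abelian $p$-group of order $q\ge p^2$.
\begin{enumerate}
\item[i.] The blow-up $Z$ of $\PP^2$ at a point has a faithful $G$-action and a very ample $G$-line bundle $\cL$ such that $S(Z,\cL)$ is not indecomposably finite. If $q\ne4$, then $S(Z,\cL^r)$ is indecomposably finite if and only if $q$ divides $r$.
\item[ii.] For each $d\ge2$ there is a smooth projective variety $X$ of dimension $d$, with a faithful $G$-action, such that $S(X,\cL)$ is not indecomposably finite for any ample $G$-line bundle $\cL$. For $d\ge3$ one can take $X$ rational and acyclic.
\item[iii.] Let $G$, $X$ and $\cL$ be arbitrary. If $P_x$ is non-cyclic for infinitely many $x$, there is an $\cF$ for which $S(X,\cF,\cL)$ is not indecomposably finite.
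\end{enumerate}
\end{thm}

Part (i) gives a negative answer to the question in \cite[Rem.~6.2.8]{BC}. It also shows that $o(n)$ cannot be replaced by $O(n)$ in Theorem \ref{thm:main}(iii).

The question of \cite{BC} is posed over any Noetherian base ring. We do not give a criterion in that generality, but we show that even projective space fails over the integers.

\begin{thm}
\label{thm:integral}
Let $R$ be $\ZZ$ or $\ZZ_p$, and let $G=(\ZZ/p^2)^2$. There is an $RG$-lattice $L$ of rank $p^4+1$ such that, for $n\ge1$, every decomposition of $\Sym^nL$ into indecomposables has a summand of rank greater than $n$. In particular, $S(\PP(L),\cO(1))$ is not indecomposably finite.
\end{thm}

The paper is arranged as follows. In \S\ref{s:prelim} we recall what is needed about coherent functors. The central argument is in \S\ref{s:sheaves}. There we apply all coherent functors to a sheaf of modules and filter them by the dimension of the support of the result. If finiteness fails, a simple object of a suitable quotient category has a non-scalar endomorphism. The eigenvalues of this endomorphism vary from point to point and so distinguish the stalks. Theorem \ref{thm:main} is deduced in \S\ref{s:criterion} and Theorem \ref{thm:positive} in \S\ref{s:positive}. Theorems \ref{thm:negative} and \ref{thm:integral} are proved in \S\ref{s:counter}.

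We now turn to the literature. Karagueuzian and Symonds \cite{KS} proved finiteness for projective spaces over finite fields. Symonds \cite{Sy2} later gave a proof valid over any field, which supersedes the case of $\PP^3$ in \cite{BC}. Remark \ref{rem:proj} derives this finiteness theorem from Theorem \ref{thm:main} in a few lines, and Theorem \ref{thm:integral} shows that it has no integral analogue. The equivalence of (i) and (ii) in Theorem \ref{thm:main} is essentially due to Symonds \cite{Sy1}, whose criteria are algebraic conditions on the whole graded module. In \cite{Sy3} he studies the multiplicity of a single indecomposable by means of the functor we call $S_T$, and he notes that finiteness fails for general graded rings. The new content of Theorem \ref{thm:main} lies in conditions (iii)--(vi).

The passage from simple objects of quotients of the functor category to modules, used in Proposition \ref{prop:pencil}, comes from the theory of endofinite and generic modules of Crawley-Boevey, Herzog and Krause \cite{CB,He,Kr}. The Koszul argument in \S\ref{ss:koszul} adapts that of \cite[\S6.2]{BC}. For $q=p^2$ with $p$ odd, the modules $E_\lambda$ in Lemma \ref{lem:family} were shown to be pairwise non-isomorphic by Garnek \cite{Gar}.

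\section{Preliminaries}
\label{s:prelim}

All points called $x$, $y$ or $z$ are closed, and a hat denotes completion.

Let $H$ be a $p$-group of order dividing $q$ which fixes $x$, and let $\cN$ be an $H$-line bundle. If $s$ generates $\cN_x$, then a power of $\prod_{h\in H}h(s)$ is an invariant generator of $\cN_x^q$. This shows that $N_{x,a}$ depends only on $a$ modulo $q$. The same construction near an orbit shows that $\cL^{\#G}$ is the pullback of a line bundle on $X/G$. That bundle is ample, since the quotient map is finite and surjective (cf.\ \cite[Lemma 3.1.2]{BC}).

Let $A$ be a finite-dimensional $k$-algebra. The letters $T$ and $V$ will denote finite-dimensional $A$-modules. Put $h_T=\Hom_A(T,-)$, a functor from all $A$-modules to vector spaces. A functor is \emph{coherent} if it is the cokernel of a morphism $h_{T'}\to h_T$. Coherent functors commute with direct sums and direct limits. They form an abelian category $\fC$ in which kernels and cokernels are computed objectwise \cite{Au}.

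Let $U=h_A$ be the forgetful functor. A presentation of $T$ exhibits $h_T$ as the kernel of a map $U^b\to U^{b'}$. Hence each $F\in\fC$ is a subquotient of some $U^b$, and $\dim F(N)\le b\dim N$ for all $N$.

If $T$ is indecomposable, $h_T$ has a unique maximal subfunctor $\rad h_T$. The simple functor $S_T=h_T/\rad h_T$ is coherent, because there is a left almost split map starting at $T$ \cite[Ch.~V]{ARS}. If $N$ is a direct sum of finite-dimensional modules, $\dim S_T(N)$ is the multiplicity of $T$ in $N$.

Let $\Add V$ be the class of arbitrary direct sums of indecomposable summands of $V$.

\begin{lemma}
\label{lem:functors}\
\begin{enumerate}
\item[i.] If $T$ is indecomposable and $F(T)\neq0$, then $S_T$ is a subquotient of $F$.
\item[ii.] For each $V$ there is an $F_V\in\fC$ such that $F_V(N)=0$ if and only if $N\in\Add V$. In particular, $\Add V$ is closed under direct summands.
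\end{enumerate}
\end{lemma}

\begin{proof}
A non-zero element of $F(T)$ gives a non-zero map $h_T\to F$, whose kernel lies in $\rad h_T$. This proves (i).

For (ii), put $\Lambda=\End_A(V)$. Let $F_V(N)$ be the direct sum of the kernel and cokernel of the evaluation map $h_V(N)\otimes_\Lambda V\to N$ and of $\mathrm{Tor}_1^\Lambda(h_V(N),\Lambda/\rad\Lambda)$. Finitely generated free resolutions over $\Lambda$ show that $F_V$ is coherent. It vanishes on $V$, hence on $\Add V$. Conversely, let $F_V(N)=0$. As $\rad\Lambda$ is nilpotent, $h_V(N)$ is projective, so it is a direct sum of modules $\epsilon\Lambda$ with $\epsilon$ a primitive idempotent. Then $N\cong h_V(N)\otimes_\Lambda V$ is a direct sum of modules $\epsilon V$.
\end{proof}

Let $Y$ be a projective $k$-scheme with an ample line bundle $\cO_Y(1)$. An \emph{$A$-sheaf} is a coherent sheaf $\cM$ on $Y$ with an $\cO_Y$-linear action of $A$. Applying $F\in\fC$ to the sections of $\cM$ over affine open sets gives a coherent sheaf $F(\cM)$, and $F\mapsto F(\cM)$ is exact. Since $F$ is built from $U$ by finitely many kernels and cokernels, flatness of completion and Serre vanishing give
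\begin{equation}
\label{eq:compat}
\widehat{F(\cM)}_y=F(\widehat{\cM}_y),\qquad \HH^0(Y,F(\cM)(n))=F(\HH^0(Y,\cM(n)))\quad\text{for }n\gg0.
\end{equation}
We call $\cM$ \emph{indecomposably finite} if there is a $V$ with $\widehat{\cM}_y\in\Add V$ for all $y$. Equivalently, $F_V(\cM)=0$ for some $V$.

\section{Sheaves of modules over a finite-dimensional algebra}
\label{s:sheaves}

In this section $\cM$ is an $A$-sheaf on $Y$. The empty set has dimension $-1$.

\subsection{A pencil of natural transformations}

Given morphisms $\alpha,\beta:F_1\to F_2$ in $\fC$, put
$$K_\infty=\ker\alpha\oplus\coker\alpha,\qquad K_\lambda=\ker(\beta-\lambda\alpha)\oplus\coker(\beta-\lambda\alpha)\quad(\lambda\in k).$$

\begin{prop}
\label{prop:pencil}
Suppose $\cM$ is not indecomposably finite. Then there are an integer $e\ge1$ and morphisms $\alpha,\beta:F_1\to F_2$ in $\fC$ such that
$$\dim\supp F_1(\cM)=e\quad\text{and}\quad\dim\supp K_\lambda(\cM)<e\ \text{ for all }\lambda\in k\cup\{\infty\}.$$
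\end{prop}

\begin{proof}
For $i\ge-1$, let $\fS_i$ consist of the $F\in\fC$ with $\dim\supp F(\cM)\le i$. Let $\fT_i$ consist of the functors having a finite filtration in which each quotient either lies in $\fS_i$ or is a simple functor $S_T$. Both are Serre subcategories, and $\fT_{\dim Y}=\fC$.

\emph{Step 1: $\fT_{-1}\neq\fC$.} Suppose that $\fT_{-1}=\fC$. Choose a filtration of $U$ as in the definition of $\fT_{-1}$, and let $V$ be the sum of the $T$ for which $S_T$ is one of its quotients. By Lemma \ref{lem:functors}(i), every $S_T$ is a subquotient of $U$, hence of one of these quotients. So $S_T(\cM)=0$ whenever $T$ is not a summand of $V$. Now choose such a filtration of $F_V$. Since $F_V(V)=0$, no $S_T$ with $T$ a summand of $V$ occurs in it. All its quotients therefore vanish on $\cM$. This gives $F_V(\cM)=0$, contrary to hypothesis.

\emph{Step 2: a simple object.} Let $e\ge0$ be minimal with $\fT_e=\fC$. Put $\fT=\fT_{e-1}$ and $\fD=\fC/\fT$. For $F\in\fS_e$, let $\ell(F)$ be the sum of the lengths of $F(\cM)$ at the generic points of the $e$-dimensional components of its support. The function $\ell$ is additive on exact sequences and vanishes exactly on $\fS_{e-1}$. So the objects of $\fS_e$ have finite length in $\fD$. Since $\fT_e=\fC$, every object of $\fD$ has finite length.

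As $\fT\ne\fT_e$, some object of $\fS_e$ lies outside $\fT$. Choose one, $F_0$, with $\ell(F_0)$ minimal. In any finite filtration of $F_0$, some quotient lies outside $\fT$. By minimality this quotient accounts for all of $\ell(F_0)$, so the other quotients lie in $\fS_{e-1}$. It follows that $F_0$ is simple in $\fD$, and that
\begin{equation}
\label{eq:subquot}
\text{every subquotient of $F_0$ which lies in $\fT$ lies in $\fS_{e-1}$.}
\end{equation}

\emph{Step 3: $\End_{\fD}(F_0)\ne k$.} Suppose that $\End_{\fD}(F_0)=k$. The category of ind-objects of $\fD$ is a Grothendieck category containing $\fD$ as a Serre subcategory \cite[Ch.~II]{Gab}. Let $I$ be an injective envelope of $F_0$ in it. For a simple object $F$, the space $\Hom(F,I)=\Hom(F,F_0)$ has dimension at most $1$. Since all objects of $\fD$ have finite length,
$$\Phi(F)=\Hom(F,I)^*$$
defines an exact $k$-linear functor from $\fC$ to finite-dimensional vector spaces. It kills $\fT$ and does not kill $F_0$.

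The algebra $A$ acts on $U$, so $W=\Phi(U)$ is a finite-dimensional $A$-module. Applying $\Phi$ to the sequences $0\to h_T\to U^b\to U^{b'}$ gives $\Phi(h_T)\cong\Hom_A(T,W)$, naturally in $T$. Taking cokernels gives $\Phi(F)\cong F(W)$ for all $F\in\fC$. Thus $W\neq0$, because $F_0(W)\ne0$. But $S_T(W)=\Phi(S_T)=0$ for every $T$, so $W$ has no indecomposable summand. This is a contradiction.

\emph{Step 4: the pencil.} Take a non-scalar endomorphism of $F_0$ in $\fD$. It is represented by a morphism
$$\beta:F_1\longrightarrow F_2=F_0/F_0'$$
in $\fC$, where $F_1$ and $F_0'$ are subobjects of $F_0$ with $F_0/F_1$ and $F_0'$ in $\fT$. Let $\alpha:F_1\to F_2$ be the canonical map, which represents the identity. In $\fD$ the morphisms $\alpha$ and $\beta-\lambda\alpha$ are non-zero, so they are invertible by Schur's lemma. Their kernels and cokernels therefore lie in $\fT$, and by (\ref{eq:subquot}) they lie in $\fS_{e-1}$. Also $\ell(F_1)=\ell(F_0)>0$, so $\supp F_1(\cM)$ has dimension $e$.

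Finally, suppose $e=0$. Then $\alpha$ and all $\beta-\lambda\alpha$ induce isomorphisms from the non-zero finite-dimensional space $\HH^0(Y,F_1(\cM))$ to $\HH^0(Y,F_2(\cM))$. This is impossible, since $\alpha^{-1}\beta$ has an eigenvalue in $k$.
\end{proof}

\subsection{Completed stalks}

\begin{cor}
\label{cor:stalks}
Suppose $\cM$ is not indecomposably finite. Then the $A$-modules $\widehat{\cM}_y$ fall into infinitely many isomorphism classes. Moreover, for infinitely many $y$ the module $\widehat{\cM}_y$ is not a direct sum of finite-dimensional modules.
\end{cor}

\begin{proof}
Use the notation of Proposition \ref{prop:pencil}. Let $Z$ be the complement of $\supp K_\infty(\cM)$ in an $e$-dimensional component of $\supp F_1(\cM)$. Then $\dim Z=e\ge1$. For $z\in Z$, the module $E=F_1(\widehat{\cM}_z)$ is finitely generated of Krull dimension $e$ over $\widehat{\cO}_{Y,z}$. It carries the $\widehat{\cO}_{Y,z}$-linear endomorphism $\phi=\alpha^{-1}\beta$.

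Let $\lambda\in k$ be an eigenvalue of $\phi$ on $E/\mathfrak{m}_zE$. Then $K_\lambda(\widehat{\cM}_z)\ne0$. By (\ref{eq:compat}), every $y$ with $\widehat{\cM}_y\cong\widehat{\cM}_z$ lies in $\supp K_\lambda(\cM)$. Finitely many closed sets of dimension less than $e$ cannot cover $Z$, and the first assertion follows.

Suppose that $\widehat{\cM}_z$ is a direct sum of finite-dimensional modules, for some $z\in Z$. Then $E$ is a direct sum of finite-dimensional $\phi$-stable subspaces. So there is a non-zero $f\in k[t]$ such that $f(\phi)$ kills a finite set of generators of $E$, and hence $f(\phi)=0$. Up to a scalar, $f(\phi)$ is a product of maps $\phi-\lambda$, each of which has a cokernel of Krull dimension less than $e$. Thus $E=\coker f(\phi)$ has dimension less than $e$, a contradiction.
\end{proof}

\subsection{Global sections}

Put $M_n=\HH^0(Y,\cM(n))$.

\begin{prop}
\label{prop:global}\
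\begin{enumerate}
\item[i.] If $F_V(\cM)=0$, then for $n\gg0$
$$M_n\cong\bigoplus_T T^{\chi(Y,\,S_T(\cM)(n))},$$
where $T$ runs over the isomorphism classes of indecomposable summands of $V$.
\item[ii.] If $\cM$ is not indecomposably finite, there is a $c>0$ such that $M_n$ has an indecomposable summand of dimension at least $cn$ for all large $n$.
\end{enumerate}
\end{prop}

\begin{proof}
In case (i), (\ref{eq:compat}) gives $F_V(M_n)=0$ and $\dim S_T(M_n)=\chi(Y,S_T(\cM)(n))$ for large $n$. This proves (i).

For (ii), use Proposition \ref{prop:pencil}. The ring $\Gamma=\bigoplus_{n\ge0}\HH^0(Y,\cO_Y(n))$ is a finitely generated $k$-algebra, and $M=\bigoplus_{n\ge0}M_n$ is a finitely generated $\Gamma$-module. Hence
$$Q=\coker\bigl(\beta-t\alpha:F_1(M)[t]\to F_2(M)[t]\bigr)$$
is a finitely generated $\Gamma[t]$-module. By generic freeness, $Q[1/f]$ is free over $k[t,1/f]$ for some non-zero $f\in k[t]$. Let $\Xi$ be the finite set consisting of $\infty$ and the roots of $f$.

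Let $T$ be a summand of some $M_n$ with $F_1(T)\ne0$. We claim that $K_\lambda(T)\ne0$ for some $\lambda\in\Xi$. If $K_\infty(T)=0$, let $\lambda$ be an eigenvalue of $\alpha^{-1}\beta$ on $F_1(T)$. Then $K_\lambda(T)\neq0$. The direct summand of $Q$ corresponding to $T$ has non-zero $(t-\lambda)$-torsion, so $f(\lambda)=0$. This proves the claim.

Now write $M_n$ as a direct sum of indecomposables. By the claim and (\ref{eq:compat}), the number of summands on which $F_1$ does not vanish is at most
$$\sum_{\lambda\in\Xi}\dim K_\lambda(M_n)=O(n^{e-1}).$$
On the other hand, $\dim F_1(M_n)$ is a polynomial of degree $e$ for large $n$. So some summand $T$ satisfies $\dim F_1(T)\ge c'n$, with $c'>0$ independent of $n$. Since $\dim F_1(T)\le b\dim T$ for a constant $b$, part (ii) follows.
\end{proof}

\section{Projective schemes over fields: the local criterion}
\label{s:criterion}

\noindent\textit{Proof of Theorem \ref{thm:main}.}
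Let $\pi:X\to Y=X/G$ be the quotient map and let $m=\#G$. Choose $\cO_Y(1)$ ample with $\pi^*\cO_Y(1)\cong\cL^m$. For $0\le a<m$, the $kG$-sheaf $\cM_a=\pi_*\cF_a$ satisfies
$$\HH^0(X,\cF_{tm+a})=\HH^0(Y,\cM_a(t)).$$
We show that each of (i)--(vi) is equivalent to the condition
\begin{equation}
\tag{$*$}
\text{all the sheaves $\cM_a$ are indecomposably finite.}
\end{equation}

If $(*)$ holds, Proposition \ref{prop:global}(i) gives a polynomial description. Its polynomials are eventually non-negative, so comparison with the Hilbert polynomial shows that its degree is $\dim(\supp\cF)$. Thus $(*)$ implies (i). Clearly (i) implies (ii), and (ii) implies (iii). Proposition \ref{prop:global}(ii) shows that (iii) implies $(*)$, and it also gives the last assertion of the theorem.

Every $kG$-module $N$ is a summand of $\Ind_P^GN$. So $(*)$ is unchanged if the $\cM_a$ are regarded as $kP$-sheaves. As $kP$-modules,
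\begin{equation}
\label{eq:induced}
(\widehat{\cM}_a)_y\cong\bigoplus_x\Ind_{P_x}^PN_{x,a},
\end{equation}
where $x$ runs over representatives of the at most $m$ orbits of $P$ on $\pi^{-1}(y)$. By Corollary \ref{cor:stalks} with $A=kP$, each of (iv) and (vi) implies $(*)$.

Conversely, assume $(*)$, and choose one $V$ which works for all $a$. The module $N_{x,a}$ is a $kP_x$-summand of (\ref{eq:induced}), so it lies in $\Add(V|_{P_x})$. This gives (v), and hence (vi).

It remains to prove (iv). If $P_x=H$, the isomorphism class of $N_{x,a}$ is determined by the cardinals $\dim S_T(N_{x,a})$, where $T$ runs over the indecomposable summands of $V|_H$. Now $N_{x,a}$ is the completed stalk, at the image of $x$, of the direct image of $\cF_a$ on $X/H$. By (\ref{eq:compat}), $S_T(N_{x,a})$ is therefore the completed stalk of a fixed coherent sheaf on $X/H$. The support of this sheaf has finitely many isolated points. At any other point the completed stalk is either zero or a product of countably infinitely many non-zero finite-dimensional spaces, in which case it is isomorphic to $k^{\mathbb{N}}$. So each of the cardinals takes finitely many values, and (iv) follows. \qed

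\section{Indecomposable finiteness for special varieties}
\label{s:positive}

In this section we prove Theorem \ref{thm:positive}.

\subsection{Cyclic stabilizers and abelian varieties}

The group algebra of a cyclic $p$-group is a truncated polynomial ring, so all its modules are direct sums of cyclic modules. Part (i) therefore follows from Theorem \ref{thm:main}(vi).

For part (ii) we verify Theorem \ref{thm:main}(iv). Let $H\le P$ and let $\cN$ be an $H$-line bundle on the abelian variety $X$. It suffices to show that the $kH$-module $\widehat{\cN}_x$ is constant on each connected component $Z$ of $(X^H)_{\mathrm{red}}$.

Choose the origin $o$ of $X$ in $Z$. Then $H$ acts by group automorphisms, and $Z$ is an abelian subvariety. Translations $t_x$ by points $x\in Z$ commute with $H$. Given $x\in Z$, write $x=qy$ with $y\in Z$. The theorem of the square gives
$$t_x^*\cN\cong\cN\otimes(t_y^*\cN\otimes\cN^{-1})^{q}.$$
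The homomorphisms between the two sides form a one-dimensional space, on which the $p$-group $H$ acts trivially. So the isomorphism is equivariant. The $q$-th power on the right has an $H$-invariant generator at $o$, by \S\ref{s:prelim}. Taking completed stalks at $o$ gives $\widehat{\cN}_x\cong\widehat{\cN}_o$, as required.

\begin{rem}
\label{rem:proj}
The same criterion recovers the finiteness theorem of \cite{KS,Sy2}. Let a $p$-group $H$ of order dividing $q$ act linearly on $\PP^N$ and fix $x$, and put $W_n=\HH^0(\PP^N,\cO(n))$. The map $W_n\to\cO(n)_x/\mathfrak{m}_x^{n+1}\cO(n)_x$ is an isomorphism (cf.\ \cite[Lemma 6.3.2]{BC}). Choose an invariant form of degree $q$ which does not vanish at $x$. For $a\ge0$, it identifies $\widehat{\cO(a)}_x$ with the inverse limit of the $W_{a+jq}$, and multiplication by it splits the transition maps. Hence
$$\widehat{\cO(a)}_x\cong W_a\times\prod_{j\ge0}W'_j,\qquad\text{where } W_{a+(j+1)q}\cong W_{a+jq}\oplus W'_j.$$
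By the Krull--Schmidt theorem the $W'_j$ do not depend on $x$, so Theorem \ref{thm:main}(iv) holds.
\end{rem}

\subsection{Acyclic schemes and K3 surfaces}
\label{ss:koszul}

We prove part (iii). Since $q$ divides $r$, all the local modules at $x$ are isomorphic to $\widehat{\cO}_{X,x}$. We verify Theorem \ref{thm:main}(vi), so we may ignore subgroups of $P$ with finitely many fixed points. Let $1\ne H\le P$ have infinitely many fixed points. By the implication (iii)$\Rightarrow$(v) of Theorem \ref{thm:main} for the group $H$, it suffices to find one ample $H$-line bundle $\cT$ such that the indecomposable $kH$-summands of the modules $\HH^0(X,\cT^n)$ have bounded dimension.

Choose distinct $H$-fixed points $x_0$ and $x_1$. Let $\cT$ be the pullback of a very ample bundle on $X/H$. As $\dim B_p\le1$, there are invariant sections $s_0,s_1$ of $\cT$ with no common zero on $B_p$ and with $s_0(x_0)\ne0$.

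If $X$ is acyclic, put $\cE=\cO_X$. If $X$ is a K3 surface, put $\cE=R\mathcal{H}om(\mathcal{I},\cO_X)$, where $\mathcal{I}$ is the ideal sheaf of $x_1$. In the latter case there is an equivariant triangle
\begin{equation}
\label{eq:k3}
\cO_X\to\cE\to k(x_1)[-1]\to{},
\end{equation}
and Serre duality gives $\HH^i(X,\cE)\cong\HH^{2-i}(X,\mathcal{I})^*$, which vanishes for $i\neq0$. In both cases, then, $R\Gamma(X,\cE)=k$ is spanned by the section $1$, and $\cE=\cO_X$ near $x_0$.

The quotient of the bounded derived category of finite-dimensional $kH$-modules by the perfect complexes is the stable module category \cite[Thm.~2.1]{Ri}. Let $M_n$ be the image in it of $R\Gamma(X,\cE\otimes\cT^n)$. The Koszul complex
$$\cT^{n-1}\xrightarrow{(s_0,s_1)}\cT^n\oplus\cT^n\xrightarrow{(s_1,-s_0)}\cT^{n+1}$$
is exact away from the common zeros of $s_0$ and $s_1$, and $H$ acts freely on this zero locus. A coherent $H$-sheaf supported there has perfect $R\Gamma$ (see \cite{N} and \cite[\S3.1]{BC}). So we obtain triangles
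\begin{equation}
\label{eq:koszul}
M_{n-1}\xrightarrow{(s_0,s_1)}M_n\oplus M_n\xrightarrow{(s_1,-s_0)}M_{n+1}\to{}.
\end{equation}

Evaluation at $x_0$ splits the map $s_0:M_0=k\to M_1$. Let $D$ be a complement of its image. Suppose that $s_0:M_{n-1}\to M_n$ is split injective with complement $D$. Then the first map in (\ref{eq:koszul}) is split injective with complement $D\oplus M_n$, and the second map carries this complement isomorphically onto $M_{n+1}$. Hence $s_0:M_n\to M_{n+1}$ is again split injective, with complement isomorphic to $D$. By induction, $M_n\cong k\oplus D^n$.

If $X$ is acyclic, then $M_n=\HH^0(X,\cT^n)$ for large $n$, and we are done. If $X$ is a K3 surface, (\ref{eq:k3}) gives for large $n$ a triangle
$$\HH^0(X,\cT^n)\to k\oplus D^n\to\Omega k\to{}.$$
Let $b$ be the dimension of the space of stable maps $D\to\Omega k$. After a $k$-linear change of coordinates in $D^n$, the second map vanishes on $D^{n-b}$. So $\HH^0(X,\cT^n)$ is stably the direct sum of $D^{n-b}$ and the fiber of a map $k\oplus D^b\to\Omega k$. Such fibers are represented by modules of bounded dimension. This completes the proof of Theorem \ref{thm:positive}. \qed

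\section{Counterexamples to indecomposable finiteness}
\label{s:counter}

\subsection{The blown-up plane}
\label{ss:blowup}

Let $G$ be a subgroup of order $q\ge p^2$ of the additive group $k\oplus kt$ which contains $1$ and $t$. Let $w\in G$ act on $k[\xi,t]$ by
$$\xi\mapsto\xi+w(t),\qquad t\mapsto t.$$
This action extends to $\PP^2$, and to the blow-up $Z$ of $\PP^2$ at the common point of the lines $t=\mathrm{const}$. The exceptional curve $C$ is fixed pointwise.

Fix a point $z\in C$ with $t(z)\in k$. Then $u=1/\xi$ and $\tau=t-t(z)$ are local coordinates at $z$, and $C$ is given by $u=0$. The completed stalk of $\cO_Z(aC)$ at $z$ is
$$N(a)=u^{-a}k[[\tau,u]].$$

\begin{lemma}
\label{lem:family}
If $1\le a\le q-3$, then $N(a)$ does not lie in $\Add V$ for any $V$.
\end{lemma}

\begin{proof}
Put $E=\bigoplus_{i=0}^ak[t]\,\xi^i$ and $E_\lambda=E/(t-\lambda)E$. There is a $G$-stable decomposition
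$$N(a)=(k[[\tau]]\otimes_{k[t]}E)\oplus u\,k[[\tau,u]].$$
If $N(a)\in\Add V$, the finitely generated $k[t]$-module $F_V(E)$ is therefore torsion. The kernel and cokernel of a map of finitely generated $k[t]$-modules commute with reduction modulo $t-\lambda$ for all but finitely many $\lambda$. So $E_\lambda\in\Add V$ for all but finitely many $\lambda$. These modules all have dimension $a+1$. Hence there are $\lambda\neq\mu$ with $E_\lambda\cong E_\mu$ for which both $w\mapsto w(\lambda)$ and $w\mapsto w(\mu)$ are injective on $G$.

Evaluating polynomials in $\xi$ at the points $w(\lambda)$ embeds $E_\lambda$ in $\mathrm{Map}(G,k)\cong kG$, and similarly for $\mu$. The algebra $kG$ is commutative and self-injective, so each ideal is the annihilator of its annihilator. The two images therefore coincide.

This common space of functions maps $G$ to $q\ge a+3$ distinct points of $\PP^a$. The points lie on two rational normal curves, on which they have the parameters $w(\lambda)$ and $w(\mu)$ respectively. A rational normal curve in $\PP^a$ is determined by $a+3$ of its points, since the standard Cremona transformation based at $a+1$ of them turns it into a line. So the two curves are equal, and there is a $\gamma\in\mathrm{PGL}_2(k)$ with $\gamma(w(\lambda))=w(\mu)$ for all $w\in G$.

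The identity $\gamma(\xi+1)=\gamma(\xi)+1$ holds at $q\ge3$ points, hence everywhere. So $\gamma$ fixes $\infty$. It also fixes $0$ and $1$, so it is the identity. Taking $w=t$ gives $\lambda=\mu$, a contradiction.
\end{proof}

\noindent\textit{Proof of Theorem \ref{thm:negative}(i).}
Let $\cL$ be the tensor product of $\cO_Z(C)$ with the pullback of $\cO(2)$ under the invariant map $t:Z\to\PP^1$. This bundle embeds $Z$ as the cubic scroll in $\PP^4$. The completed stalk of $\cL^n$ at $z$ is $N(n)$. By Lemma \ref{lem:family} with $a=1$, condition (v) of Theorem \ref{thm:main} fails for $S(Z,\cL)$.

Suppose $q\neq4$, so that $1\le q/p\le q-3$. If $q$ does not divide $r$, some multiple of $r$ is congruent to $q/p$ modulo $q$. So condition (v) also fails for $S(Z,\cL^r)$. If $q$ divides $r$, Theorem \ref{thm:positive}(iii) applies. \qed

\begin{rem}
Here $\HH^i(Z,\cL^s)=0$ for $i,s>0$, and $G$ is a $p$-group. So one may take $m_1=m_2=1$ in \cite[\S6.2]{BC}, and the bundle in \cite[Rem.~6.2.8]{BC} is then $\cL$ itself. Also $\dim B_p=1$, so the non-projective part of $\HH^0(Z,\cL^n)$ has dimension $O(n)$ by \cite[Thm.~1.9]{BC}. Thus $\delta(n)=O(n)$ in this example.
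\end{rem}

\subsection{Varieties on which every polarization fails}

\noindent\textit{Proof of Theorem \ref{thm:negative}(ii).}
For $\cF=\cO_X$ we have $N_{x,0}=\widehat{\cO}_{X,x}$, whatever $\cL$ is. By Theorem \ref{thm:main}(v) and Lemma \ref{lem:family}, it suffices to find $X$ and a $G$-fixed point $x$ such that $N(1)$ is a summand of $\widehat{\cO}_{X,x}$.

For $d\ge3$, let $X=\PP(\cO_Z\oplus\cO_Z(C))\times\PP^{d-3}$, with trivial action on the second factor. This is a smooth toric variety, so it is rational and acyclic. The first factor contains $\mathrm{Spec}(\Sym\cO_Z(C))$ as a $G$-stable open set. Let $x$ lie over the point of its zero section above $z$. Then $\widehat{\cO}_{X,x}$ is a product of copies of the modules $N(i)$ for $i\ge0$, and $N(1)$ occurs.

For $d=2$, consider the invariant function
$$\nu=\prod_{w\in G}(\xi+w(t))=\varepsilon u^{-q},$$
where $\varepsilon$ is a unit at $z$. Adjoin to $k(Z)$ an element $\eta$ with $\eta^{q+1}=\nu$, and let $G$ fix $\eta$. The element $v=\eta u$ satisfies $v^{q+1}=\varepsilon u$. So the extension has degree $q+1$, and $\cO_{Z,z}[v]$ is a regular local ring with parameters $v$ and $\tau$.

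Let $X$ be the minimal resolution of the normalization of $Z$ in this extension. It is a smooth projective surface with a faithful $G$-action. There is a unique point $x\in X$ above $z$, and
$$\widehat{\cO}_{X,x}=\bigoplus_{i=0}^q\eta^iu^i\,k[[\tau,u]]\cong\bigoplus_{i=0}^qN(-i)$$
as $kG$-modules. Multiplication by $\nu$ gives $N(1-q)\cong N(1)$. \qed

\medskip
\noindent\textit{Proof of Theorem \ref{thm:negative}(iii).}
By hypothesis, some non-cyclic subgroup $H\le P$ fixes an integral curve $C'\subset X$ pointwise. There are homomorphisms $\chi_1,\chi_2:H\to\mathbb{F}_p$ and elements $h_1,h_2\in H$ such that $\chi_i(h_j)$ is $1$ for $i=j$ and $0$ otherwise. Let $s_1,s_2$ be linearly independent sections of a line bundle $\cN$ on $C'$. Let $H$ act on $\mathcal{K}=\cO_{C'}\oplus\cN$ by
$$h(f,s)=\bigl(f,\ s+(\chi_1(h)s_1+\chi_2(h)s_2)f\bigr),$$
and put $\cF=\Ind_H^G\mathcal{K}$.

Take $x\in C'$ with $s_1(x)\neq0$. Then $N=\widehat{\mathcal{K}}_x$ is a $kH$-summand of $N_{x,0}$. The map $h_1-1:N/N^H\to N^H$ is invertible, and $(h_1-1)^{-1}(h_2-1)$ is multiplication by $s_2/s_1$ on $N/N^H=\widehat{\cO}_{C',x}$. If $N$ were a direct sum of finite-dimensional modules, this operator would be locally finite. Then $s_2/s_1$ would be algebraic over $k$, hence constant, which it is not. So Theorem \ref{thm:main}(v) fails. \qed

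\subsection{Projective space over the integers}

\noindent\textit{Proof of Theorem \ref{thm:integral}.}
The group $\HH^2(G,R)\cong\Hom(G,\mathbb{Q}/\ZZ)$ is free over $\ZZ/p^2$ on two classes $\chi_1,\chi_2$. Let $I$ be the augmentation ideal of $RG$. Let $W=R[s,t]$ with trivial action, and write $W_n$ for its part of degree $n$. Dimension shifting gives
$$\HH^1(G,\Hom_R(I,W_1))=\mathrm{Ext}^1_{RG}(I,W_1)\cong\HH^2(G,W_1).$$
Choose a $1$-cocycle which corresponds to $\chi_1s+\chi_2t$. Use $p$ times this cocycle to define an extension $L=W_1\oplus I$ of $I$ by $W_1$. The connecting map sends the canonical generator of $\HH^1(G,I)$ to $\pm\omega$, where $\omega=p(\chi_1s+\chi_2t)$.

Let $\Sigma=\Sym L$. The ideal $J$ generated by $p$ and $I$ is $G$-stable, because $G$ maps $I$ into $I+pW_1$. Put $D=\Sigma/J^2$. The sublattice $\Sigma'_n=W_n\oplus W_{n-1}I$ of $\Sigma_n$ is $G$-stable, and the map $\Sigma'_n\to D_n$ gives a morphism from the first of the following exact sequences to the second:
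\begin{gather*}
0\to W_n\to\Sigma'_n\to W_{n-1}\otimes I\to0,\\
0\to W_n/p^2\to D_n\to W_{n-1}\otimes I/p\to0.
\end{gather*}
The map $\HH^1(G,I)\to\HH^1(G,I/p)$ is surjective, since $\HH^2(G,I)\cong\HH^1(G,R)=0$. The map $\HH^2(G,W_n)\to\HH^2(G,W_n/p^2)$ is injective, since $p^2$ kills its source. Comparing the two long exact sequences, we find that the maps from $\HH^2(G,W_n)$ to $\HH^2(G,\Sigma'_n)$ and to $\HH^2(G,D_n)$ both have kernel $\omega W_{n-1}$. The same is then true of the map to $\HH^2(G,\Sigma_n)$.

For an $RG$-module $N$, let $\Psi(N)$ be the representation of the Kronecker quiver over $\mathbb{F}_p$ given by the two cup product maps
$$p\chi_1,\ p\chi_2:\ N^G/pN^G\longrightarrow p\chi_1N^G+p\chi_2N^G\subset\HH^2(G,N).$$
This is an additive functor of $N$. Let $\Theta_n$ be the quotient of $\Psi(W_n)$ obtained by dividing its target space by $\omega W_{n-1}$. The rule $p\chi_1f+p\chi_2g\mapsto tf-sg$ identifies $\Theta_n$ with
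$$t,\,-s:\ \mathbb{F}_p[s,t]_n\longrightarrow\mathbb{F}_p[s,t]_{n+1},$$
the standard indecomposable Kronecker module of dimension $(n+1,n+2)$.

By the computation of kernels above, there are morphisms
$$\Theta_n\to\Psi(\Sigma_n)\to\Psi(D_n),$$
and their composite is injective on target spaces. Let $y\in D_n^G$ have component $f\in W_n/p^2$. Then $py=pf$, so $p\chi_i\cup y=p\chi_i\cup f$. Hence the composite is bijective on target spaces, and $y\mapsto f\bmod p$ defines a retraction $\Psi(D_n)\to\Theta_n$. It follows that $\Theta_n$ is a direct summand of $\Psi(\Sigma_n)$.

Now let $\Sigma_n=\bigoplus T_i$ be any decomposition into lattices. By the Krull--Schmidt theorem for Kronecker modules, $\Theta_n$ is a summand of some $\Psi(T_i)$. For this $i$ we have
$$\mathrm{rank}\,T_i\ge\dim_{\mathbb{F}_p}T_i^G/pT_i^G\ge n+1.$$
Since $\Sigma_n=\Sym^nL=\HH^0(\PP(L),\cO(n))$, the theorem follows. \qed

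\begin{thebibliography}{ARS}

\bibitem[Au]{Au} M. Auslander, \emph{Coherent functors}, Proc. Conf. Categorical Algebra (La Jolla, 1965), Springer, 1966, 189--231.

\bibitem[ARS]{ARS} M. Auslander, I. Reiten and S. O. Smal\o, \emph{Representation Theory of Artin Algebras}, Cambridge Univ. Press, 1995.

\bibitem[BC]{BC} F. M. Bleher and T. Chinburg, \emph{Galois structure of homogeneous coordinate rings}, Trans. Amer. Math. Soc. 360 (2008), 6269--6301. Numbering follows arXiv:math/0504281.

\bibitem[CB]{CB} W. Crawley-Boevey, \emph{Modules of finite length over their endomorphism rings}, Representations of Algebras and Related Topics, London Math. Soc. Lecture Note Ser. 168, 1992, 127--184.

\bibitem[Gab]{Gab} P. Gabriel, \emph{Des cat\'egories ab\'eliennes}, Bull. Soc. Math. France 90 (1962), 323--448.

\bibitem[Gar]{Gar} J. Garnek, \emph{Indecomposable direct summands of cohomologies of curves}, arXiv:2410.03319.

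\bibitem[He]{He} I. Herzog, \emph{The Ziegler spectrum of a locally coherent Grothendieck category}, Proc. London Math. Soc. 74 (1997), 503--558.

\bibitem[KS]{KS} D. B. Karagueuzian and P. Symonds, \emph{The module structure of a group action on a polynomial ring: a finiteness theorem}, J. Amer. Math. Soc. 20 (2007), 931--967.

\bibitem[Kr]{Kr} H. Krause, \emph{Generic modules over Artin algebras}, Proc. London Math. Soc. 76 (1998), 276--306.

\bibitem[N]{N} S. Nakajima, \emph{On Galois module structure of the cohomology groups of an algebraic variety}, Invent. Math. 75 (1984), 1--8.

\bibitem[Ri]{Ri} J. Rickard, \emph{Derived categories and stable equivalence}, J. Pure Appl. Algebra 61 (1989), 303--317.

\bibitem[Sy1]{Sy1} P. Symonds, \emph{Structure theorems over polynomial rings}, Adv. Math. 208 (2007), 408--421.

\bibitem[Sy2]{Sy2} P. Symonds, \emph{Group actions on rings and the \v{C}ech complex}, Adv. Math. 240 (2013), 291--301.

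\bibitem[Sy3]{Sy3} P. Symonds, \emph{The module structure of a group action on a ring}, arXiv:2205.03379.

\end{thebibliography}

\end{document}
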